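\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C^\star}
\def\cD{\mathcal D}\def\cM{\mathcal M}\def\cX{\mathcal X}
\def\Gs{\Gamma^\star}\def\Vs{V^\star}\def\ps{p^\star}\def\eps{\varepsilon}
\def\CAP{\mathrm{CAP}}\def\capa{\mathrm{cap}}
\def\P{\mathbb P}\def\E{\mathbb E}\def\ring{\partial^-\Lambda}

\title{Metastability for Kawasaki dynamics with two types of particles:\\
octagonal droplets and a transition in the prefactor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-type lattice gas of den Hollander, Nardi and Troiani under Kawasaki dynamics in a square $\Lambda$ with open boundary. Neighboring particles of different type gain energy $U$, and a particle of type $i$ costs $\Delta_i$. The known description of the low-temperature crossover from the empty box to the filled box rests on three hypotheses. These were conjectured to hold throughout the proper metastable region, but have been verified only for certain parameters with $\Delta_1<U$.

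We describe the crossover, with no hypotheses, when $\eps=4U-\Delta_1-\Delta_2$ is small and $0\le\Delta_2-\Delta_1<U-2\eps$. We prove the first two hypotheses, compute the energy barrier, and show that the critical droplets are octagons. The third hypothesis turns out to be false whenever $\Delta_1\ne\Delta_2$. For $\Delta_2<2U$ the prefactor of the mean crossover time is nevertheless asymptotic to an explicit multiple of $\log|\Lambda|/|\Lambda|$. For $\Delta_2\ge2U$ the logarithm disappears, and the prefactor is of order $1/|\Lambda|$.

\medskip\noindent
{\it MSC.} 60K35, 82C26.\\
{\it Key words and phrases.} Kawasaki dynamics, metastability, critical droplet, discrete isoperimetry, capacity.
\end{abstract}

\section{Introduction and main results}

For a lattice gas with one type of particle, nucleation under Kawasaki dynamics is understood in great detail, thanks to den Hollander, Olivieri and Scoppola~\cite{dHOS} and Bovier, den Hollander and Nardi~\cite{BdHN}. A version with two types was introduced by den Hollander, Nardi and Troiani~\cite{I}, who derived sharp asymptotics for the nucleation time from three hypotheses on the energy landscape. In \cite{II,III} they verified these hypotheses in part of the regime where the cheaper particle costs less than a bond.

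Here we work in the regime where both particles cost more than a bond. We remove all three hypotheses, and find that the predicted form of the prefactor is correct for some parameters and wrong for others.

Sections~\ref{model}--\ref{region} set up the model and the parameters. The results are stated in Section~\ref{main} and compared with earlier work in Section~\ref{disc}. Section~\ref{geom} contains the geometry, and Section~\ref{proofs} turns it into estimates on the dynamics.

\subsection{The model}\label{model}

Let $\Lambda\subset\mathbb Z^2$ be an $L\times L$ square with $L$ even. Write $\ring$ for its outermost ring of sites and $\Lambda^-=\Lambda\setminus\ring$. In a configuration $\eta\in\cX=\{0,1,2\}^\Lambda$ each site is empty or carries a particle of type 1 or 2. An \emph{active bond} is a pair of neighboring sites of $\Lambda^-$ carrying particles of different type. If $\eta$ has $n_i$ particles of type $i$ and $B$ active bonds, then its energy is
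\[
H(\eta)=\Delta_1n_1+\Delta_2n_2-UB,\qquad U>0,\quad 0<\Delta_1\le\Delta_2.
\]
A \emph{move} is the hop of a particle to an empty neighboring site of $\Lambda$, or the creation or annihilation of a particle in $\ring$. The move $\eta\to\eta'$ occurs at rate $e^{-\beta[H(\eta')-H(\eta)]_+}$. The resulting process $(\eta_t)_{t\ge0}$ is reversible with respect to $\mu_\beta=e^{-\beta H}/Z_\beta$.

\subsection{Notation}

The empty configuration is $\Box$. A \emph{droplet} is a connected component of particles under active bonds, and a particle without active bonds is \emph{free}. We write $\tau_A$ for the first time, from the initial jump on, at which the process is in $A$. As in \cite{MNOS}, the communication height $\Phi(A,A')$ is the minimum over paths of moves from $A$ to $A'$ of the largest energy on the path. The stability level of $\eta$ is
\[
V_\eta=\Phi\big(\eta,\{\xi\colon H(\xi)<H(\eta)\}\big)-H(\eta),
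\]
with $V_\eta=\infty$ on the set $\cX_{\rm stab}$ of minimizers of $H$.

\subsection{Parameter region}\label{region}

Put $\eps=4U-\Delta_1-\Delta_2$ and $\delta=\Delta_2-\Delta_1$. Throughout the paper we assume that
\begin{equation}\label{reg}
0<\eps<\eps_0U,\qquad 0\le\delta<U-2\eps,\qquad 2U/\eps\notin\mathbb N,
\end{equation}
where $\eps_0\le\frac16$ is an absolute constant, fixed in Section~\ref{stab}. Define
\[
\ell=\Big\lceil\frac{2U}{\eps}\Big\rceil,\qquad m=\Big\lfloor\frac{\delta}{2\eps}+\frac12\Big\rfloor,
\]
\begin{equation}\label{gamma}
\Gs=(2\ell+2)U-\tfrac12\eps(\ell^2-\ell+2)-m(\delta-m\eps),
\end{equation}
and take $L\ge6\ell$. Note that $m=0$ if and only if $\Delta_2<2U$.

\begin{definition}
(a) Fill a rectangle $R$ with one of the two checkerboards. An \emph{octagon} in $R$ is obtained by deleting, for each corner $c$, the sites at graph distance $<k_c$ from $c$. The \emph{depth} $k_c\ge-1$ is even if $c$ has type 1 and odd if $c$ has type 2, and each side of $R$ must keep at least one site.

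(b) A depth is \emph{optimal} if it equals $m-1$ or $m$, or if it equals $m-2$ and $\delta=(2m-1)\eps$. An octagon is optimal if all four depths are.

(c) $\boxplus$ is the set of optimal octagons in $\Lambda^-$.

(d) A \emph{critical rectangle} is a rectangle $R\subset\Lambda^-$ with sides $\ell$ and $\ell-1$, together with a choice of checkerboard. The set $\cC$ consists of the configurations made of an optimal octagon in a critical rectangle $R$, a \emph{protuberance} (a particle outside $R$ bonded to the octagon), and a free particle of the type opposite to the protuberance. Its subset with the free particle in $\ring$ is $\cC_{\rm bd}$.
\end{definition}

Unless $\delta/\eps$ is an odd integer, $\boxplus$ has two elements. When $m=0$, optimal octagons are full rectangles.

\subsection{Main theorems}\label{main}

The hypotheses of \cite{I} are as follows.
\begin{itemize}
\item[(H1)] The stable set is the filled box.
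\item[(H2)] All configurations other than the empty and the filled box have stability level below the barrier between these two.
\item[(H3)] A list of conditions on the saddles. It implies that every optimal path visits a saddle with a free particle of type 2 in $\ring$ (of either type if $\delta=0$).
\end{itemize}
Under (H1)--(H3) it is shown in \cite{I} that the mean crossover time obeys an Arrhenius law whose prefactor satisfies
\begin{equation}\label{loglaw}
K\sim\frac1{N^\star}\,\frac{\log|\Lambda|}{4\pi|\Lambda|}\qquad\text{as }\Lambda\to\mathbb Z^2,
\end{equation}
where $N^\star$ counts protocritical droplets. The theorems below assume only \eqref{reg}.

\begin{theorem}\label{tland}
$\cX_{\rm stab}=\boxplus$ and $\Phi(\Box,\boxplus)=\Gs$. There is a $\Vs<\Gs$, equal to an absolute multiple of $U$, such that $V_\eta\le\Vs$ for all $\eta\notin\{\Box\}\cup\boxplus$.
\end{theorem}

\begin{theorem}\label{tgate}
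(a) $\lim_{\beta\to\infty}\P_\Box(\tau_{\cC}<\tau_\boxplus\mid\tau_\boxplus<\tau_\Box)=1$.

(b) If $\Delta_2<2U$, then $\lim_{\beta\to\infty}\P_\Box(\eta_{\tau_{\cC}}=\zeta)=1/|\cC_{\rm bd}|$ for all $\zeta\in\cC_{\rm bd}$.
\end{theorem}

\begin{theorem}\label{ttime}
The limit $K=\lim_{\beta\to\infty}e^{-\beta\Gs}\E_\Box(\tau_\boxplus)$ exists in $(0,\infty)$.

(a) If $\Delta_2<2U$, then \eqref{loglaw} holds with $N^\star=8(2\ell-1)$.

(b) If $\Delta_2\ge2U$, then there are $c_1,c_2\in(0,\infty)$, independent of $\Lambda$, such that
\[
c_1/|\Lambda|\le K\le c_2/|\Lambda|.
\]
\end{theorem}

\begin{theorem}\label{texp}
Under $\P_\Box$, the ratio $\tau_\boxplus/\E_\Box(\tau_\boxplus)$ converges in law as $\beta\to\infty$ to the exponential distribution with mean 1.
\end{theorem}

\begin{corollary}\label{cor}
In the region \eqref{reg}, (H1) and (H2) hold, while (H3) fails whenever $\Delta_1<\Delta_2$. If $\Delta_2\ge2U$, then \eqref{loglaw} fails as well, for every constant $N^\star$.
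\end{corollary}

\subsection{Discussion}\label{disc}

{\bf 1.} The unconditional results closest to ours are those of \cite{II,III}, which require $\Delta_1<U$ and $\delta>2U$. In \eqref{reg} we have $\Delta_1>\frac32U$. To our knowledge neither the barrier nor any of the hypotheses was known there, even for $\Delta_1=\Delta_2$. Corollary~\ref{cor} disproves the conjecture in \cite[Section 1.5, item 3]{I}.

\medskip\noindent
{\bf 2.} The logarithm in \eqref{loglaw} is the resistance met by the last particle as it walks from $\ring$ to the droplet. It is also present for one type of particle, with isotropic \cite{BdHN} or weakly anisotropic \cite{BN} interaction. When $\Delta_2\ge2U$ the droplet has cut corners, where a particle of type 2 can be stored with two bonds. The last particle can then arrive early, while the energy is still below $\Gs$, and make only a short walk at energy $\Gs$.

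\medskip\noindent
{\bf 3.} As $\eps\downarrow0$ with $\delta$ fixed, $\Gs\sim(2U^2-\delta^2/4)/\eps$ and $m/\ell\to\delta/4U$. A gradual change from rhombi to squares was anticipated in \cite[Section 1.4]{II}, and our octagons make part of it explicit. Octagonal critical droplets also occur for Glauber dynamics with next-nearest-neighbor interaction, see Koteck\'y and Olivieri~\cite{KO}. The influence of an imbalance between two species on static optimal shapes is studied by Friedrich and Kreutz~\cite{FK}.

\medskip\noindent
{\bf 4.} Section~\ref{proofs} uses the potential theory of Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK}, and the comparison with random walk capacities is adapted from \cite{BdHN,I}. The phase of a particle is the ``parity'' of \cite{II}, where (H2) is also approached by moving particles through crowded regions. Control of droplets through circumscribing rectangles goes back to Neves and Schonmann~\cite{NS}. The reduction of a Young diagram to a staircase by removing dominoes is classical. Sliding interfaces to exclude polycrystalline traps was suggested to us by the instability theorems of Casten and Holland~\cite{CH} and Matano~\cite{Ma}.

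\medskip\noindent
{\bf 5.} We do not determine the limit of $|\Lambda|K$ in Theorem~\ref{ttime}(b), and we do not treat $\delta\ge U-2\eps$ or small critical droplets. We take $L$ even so that the two checkerboards in $\Lambda^-$ have equal energy.

\section{Geometry of the energy landscape}\label{geom}

This section proves Theorem~\ref{tland}. From now on $U=1$, $h=\eps/2$ and $s=\delta/2$, so that
\[
\Delta_1=2-h-s\in(\tfrac32,2),\qquad \Delta_2=2-h+s<\tfrac52,\qquad h<\tfrac1{12},\qquad s<\tfrac12-2h.
\]

\subsection{Energy of a droplet}

The \emph{phase} of a particle of type $i$ at $(x_1,x_2)$ is $+$ if $i+x_1+x_2$ is even, and $-$ otherwise. Bonded particles have the same phase, and \emph{every hop reverses the phase}.

Once a phase is fixed, each site $x$ has a type and a cost $\Delta_x$, and we identify a configuration of that phase with its support $S$. Let $q(S)$ be the number of sites of type 1 in $S$ minus the number of type 2. A \emph{run} of $S$ is a maximal horizontal or vertical segment in $S$, and $\rho(S)$ is the number of runs. Since $S$ contains $2|S|-\rho(S)$ neighboring pairs, its energy is
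\begin{equation}\label{G}
G(S)=\rho(S)-h|S|-sq(S).
\end{equation}
Moreover, $H(\eta)$ is the sum of $G$ over the droplets of $\eta$. Every segment has $|q|\le1$.

Let $p(S)$ be the sum of the two side lengths of the circumscribing rectangle of $S$. Put $\ps=2\ell-1$ and
\[
\lambda=2m(s-hm),\quad \psi(p)=p-\tfrac14hp^2,\quad \phi(p)=p-h\lfloor\tfrac14p^2\rfloor-\lambda,\quad E=\phi(\ps).
\]
Since $\phi(p+1)-\phi(p)=1-h\lceil p/2\rceil$, the function $\phi$ has its unique maximum at $\ps$. Also $0\le\lambda\le s^2/2h$, $\phi(4\ell)<0$, $|h\ps-2|<h$, and
\begin{equation}\label{E}
\Gs=E+3-2h=E+\Delta_1+\Delta_2-1,\qquad E\ge(1-\tfrac12s^2)/h.
\end{equation}

Finally, let $\kappa(k)=\frac h2k(k+1)-\frac s4(2k+1)$ for $k\in\mathbb Z$. We have $\kappa(k+2)-\kappa(k)=h(2k+3)-s$ and $(2m-1)h\le s<(2m+1)h$. Hence the optimal depths are exactly the minimizers of $\kappa$ on the even and on the odd integers, and
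\begin{equation}\label{kap}
\kappa(m-1)+\kappa(m)=-\tfrac12\lambda,\quad |\kappa(m)-\kappa(m-1)|\le\tfrac12h,\quad \kappa(m+1)-\kappa(m-1)\le2h.
\end{equation}

Call $S$ \emph{convex} if any two of its sites are joined in $S$ by a monotone path. A \emph{pocket} of $S$ is a segment $I$ outside $S$ such that the two sites prolonging $I$, and all sites along one side of $I$, belong to $S$. By \eqref{G}, filling a pocket changes $G$ by at most $-1+s-h|I|$.

\begin{lemma}\label{shape}
Let $S$ be finite and connected, with an $a\times b$ circumscribing rectangle $R$.

(a) If $S$ has no pocket, then it is convex.

(b) If $S$ is convex, then $R\setminus S$ is a disjoint union of Young diagrams $Y_c$ at the four corners, and
\begin{equation}\label{young}
G(S)=a+b-hab+\sum_cg_c(Y_c),\qquad g_c(Y)=h|Y|+sq(Y)-\tfrac s4q(\{c\}).
\end{equation}

(c) Removing a domino from $Y$ lowers $g_c$ by $2h$. If no domino can be removed so as to leave a Young diagram, then $Y$ is a staircase with $k\ge0$ rows. In that case $g_c(Y)=\kappa(k)$ if $(-1)^k=q(\{c\})$, and $g_c(Y)=\kappa(-k-1)$ otherwise.
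\end{lemma}

\begin{proof}
(a) Suppose that a shortest path in $S$ is not monotone. Between a closest pair of opposite steps it runs straight, so it contains a U-turn. The segment across the opening of the U is not contained in $S$, because the path is shortest. It therefore contains a pocket.

(b) Each row and column of $R$ contains exactly one run, so $\rho(S)=a+b$. From $x\in R\setminus S$, exactly one horizontal and one vertical ray avoid $S$. As $S$ is connected, so does the quadrant they span. This assigns $x$ to a corner and gives the diagrams. Now use \eqref{G} and $q(R)=\frac14\sum_cq(\{c\})$.

(c) A domino has $q=0$. One can be removed whenever two nonempty rows are equal, or two consecutive row lengths (the last being $0$) differ by at least 2. For a staircase, $|Y|=k(k+1)/2$ and $q(Y)=\frac14q(\{c\})[1-(-1)^k(2k+1)]$.
\end{proof}

In particular, an octagon has energy $a+b-hab+\sum_c\kappa(k_c)$. All elements of $\boxplus$ therefore have the same energy $2(L-2)-h(L-2)^2-\lambda<0$.

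\begin{lemma}\label{iso}
Let $S$ be finite and connected, and $p=p(S)$. Then

(a) $G(S)\ge\psi(p)-\frac12sp$;

(b) $G(S)\ge\psi(p)-\lambda-h$;

(c) if $p=\ps$, then $G(S)\ge E$, with equality only for optimal octagons in rectangles with sides $\ell$ and $\ell-1$.
\end{lemma}

\begin{proof}
Each site lies in two runs, so $2q(S)\le\rho(S)$. With $\rho(S)\ge p$ and $|S|\le p^2/4$, this gives (a).

For (b) and (c), fill pockets until $S$ is convex. Each filling strictly lowers $G$ and preserves $R$. By Lemma~\ref{shape}, each $g_c$ is at least the minimum of $\kappa$ over the parity class determined by $c$, with equality only for an optimal cut. By \eqref{kap}, the four minima sum to at least $-\lambda-h$. If $p$ is odd, then $R$ has two corners of each type and the sum is $-\lambda$.
\end{proof}

\subsection{Stable configurations and stability levels}\label{stab}

We first show that a site can be changed at bounded cost, however crowded the box is.

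\begin{lemma}\label{transport}
There is an absolute constant $c_0$ such that $\Phi(\eta,\eta')\le H(\eta)+c_0$ whenever $\eta$ and $\eta'$ differ at one site.
\end{lemma}

\begin{proof}
Changing one site changes $H$ by at most 5. So it suffices to find a path along which the number of sites differing from $\eta$ is bounded by an absolute constant. We may assume that $\eta'$ is $\eta$ with the particle at some $x\in\Lambda^-$ deleted.

Suppose that a lattice path from an occupied site $v$ to an empty site $w$ carries particles of one type only. Advance the last of them to $w$, the previous one to the place just vacated, and so on. This \emph{shift} empties $v$, fills $w$ and restores all other sites. At no time are more than four sites affected.

Take the row of $x$ and an adjacent row, from the left side of $\Lambda$ up to $x$. Number their sites $x_1,\dots,x_n=x$ column by column. Fix $r_1,r_2\in\{5,6\}$. Let $\eta^j$ be $\eta$ with the last $r_i$ particles of type $i$ among $x_1,\dots,x_j$ deleted (all of them if there are fewer), for $i=1,2$. Then $\eta^0=\eta$, each $\eta^j$ differs from $\eta$ in at most 12 sites, and the last five of $x_1,\dots,x_j$ are empty in $\eta^j$.

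If $\eta^{j+1}\ne\eta^j$, then $x_{j+1}$ carries a particle, say of type 1. To reach $\eta^{j+1}$ we must bring it to the earliest deleted site $x_k$ of type 1, or out of $\Lambda$. No particle of type 1 lies in between, and the two columns preceding $x_{j+1}$ are empty (if there are fewer than two, the way is clear). Move the particle through these columns into the row of $x_k$, and then along that row. Whenever a particle of type 2 is in the way, park it in the other row of the two empty columns, by a shift along that other row. Shift it back once the moving particle has passed. At most two particles are parked at a time, so the number of affected sites stays bounded.

Thus $\eta$ is joined to $\eta^n$. If $x$ has type 1, then $\eta^n$ with $(r_1,r_2)=(6,5)$ equals $(\eta')^n$ with $(r_1,r_2)=(5,5)$, which is joined to $\eta'$. Type 2 is symmetric.
\end{proof}

Put $\Vs=c_0+28$. By \eqref{E}, we can fix $\eps_0\le\frac16$ so small that $\Vs<\Gs$. Call $\xi$ a \emph{thin modification} of $\eta$ if they differ in at most four sites of each column, or in at most four sites of each row.

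\begin{lemma}\label{thin}
Let $V_\eta>\Vs$, and let $\xi$ be a thin modification of $\eta$ with $H(\xi)\le H(\eta)$. Then $H(\xi)=H(\eta)$ and $\Phi(\eta,\xi)\le H(\eta)+\Vs$.
\end{lemma}

\begin{proof}
Consider the case of columns. For an interval $I$ of columns, let $d(I)$ be the change in energy when $\eta$ is replaced by $\xi$ on $I$. For adjacent intervals, $|d(I\cup I')-d(I)-d(I')|\le8$.

Let $I$ be a minimal interval with $d(I)<0$ if there is one, and the set of all columns otherwise. Every proper initial part $I'$ of $I$ satisfies $d(I')\le d(I)-d(I\setminus I')+8\le8$. By Lemma~\ref{transport}, converting $I$ site by site from left to right keeps the energy at most $H(\eta)+8+20+c_0$. Since $V_\eta>\Vs$, the case $d(I)<0$ is impossible.
\end{proof}

\begin{proposition}\label{recur}
If $V_\eta>\Vs$, then $\eta\in\{\Box\}\cup\boxplus$. In particular, $\cX_{\rm stab}=\boxplus$.
\end{proposition}

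\begin{proof}
Let $\cM$ be the set of configurations reachable from $\eta$ by successive thin modifications that preserve the energy. By Lemma~\ref{thin} and induction, all of them have stability level $>\Vs$, and \emph{none has a thin modification of lower energy}. In particular, $\ring$ is empty in all of them. Fix $\xi\in\cM$. For a droplet, write $t_i$ and $b_i$ for the heights of its highest and lowest site in column $i$.

\medskip\noindent
\underline{Step 1: Local properties.} The following hold, together with their images under the lattice symmetries.
\begin{itemize}
\item[(A)] Every droplet is convex.
\item[(B)] The leftmost column of a droplet has at least $(1-s)/h>6$ sites.
\item[(C)] Let $J$ be an interval of columns such that, for all $i\in J$, $|t_i-t_{i-1}|\le1$ and the two sites above $(i,t_i)$ are empty sites of $\Lambda^-$. Then $t_i<t_{i-1}$ for at most $(s+h)/2h$ values $i\in J$.
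\end{itemize}
Deleting a run $I$ that has no neighbors of its own phase along one side changes the energy by at most $-1+s+h|I|$. If a droplet has a pocket, delete the particles in it, which form such runs of the other phase, and then fill it. This lowers the energy by at least $1-s$, which proves (A). The same bound proves (B).

For (C), let $t_i<t_{i-1}$. The site $v_i=(i,t_i+1)$ has two neighbors in the droplet. It has type 2, since otherwise filling it would lower the energy. If $i+1\in J$, then $t_{i+1}\le t_i$ by (A). Also $t_{i+1}\ne t_i$, since otherwise filling $v_i$ and its right neighbor would gain $2h$. So the descents occur in consecutive columns, say $k\ge1$ of them. Fill the $k$ sites $v_i$, and the sites above all but the first. The energy changes by at most $k(\Delta_2-2)+(k-1)(\Delta_1-2)=s+h-2hk$, which must be nonnegative.

\medskip\noindent
\underline{Step 2: Links.} A \emph{top piece} is the graph of $t$, for a droplet of phase $+$, over a maximal interval on which its increments are at most 1 in absolute value. A \emph{bottom piece} is defined in the same way from $b$, for a droplet of phase $-$. We add two \emph{walls}: the row just above $\Lambda^-$ is a bottom piece, and the row just below $\Lambda^-$ is a top piece. A top piece $t$ and a bottom piece $b$ are \emph{linked} if $b_i-t_i\in\{1,2\}$ for some $i$.

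We claim that \emph{between linked pieces all sites are empty, in every common column}.

Consider first a column with $b_i-t_i=2$. A particle in between would be bonded to one of the two pieces, which is impossible, unless it is alone in its column of a droplet and lies next to a wall. In that case (B) gives sites farther from the wall on both sides of it, and no monotone path joins them, contrary to (A).

Now move away from a linking column, say to the right. Disjoint droplets cannot cross, so $b>t$ throughout. Suppose that $j$ is the first column with a particle in between. By (A), this particle belongs to a droplet other than those of the two pieces. The left neighbors of its vertical run have heights in $[t_{j-1},b_{j-1}]$, so none of them belongs to that droplet. By (B), $b_j-t_j-1\ge(1-s)/h$. Let $i<j$ be the last column with $b_i-t_i\le2$. Applying (C) to both pieces on the columns $i+1,\dots,j-1$ gives
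\[
b_j-t_j-1\le1+\frac{s+h}h+2=\frac sh+4.
\]
This contradicts $s<\frac12-2h$, and the claim follows.

\medskip\noindent
\underline{Step 3: Chains.} A \emph{chain} is a connected component of pieces under links. We claim that two pieces of a chain that share a column are linked.

If not, take a counterexample joined by a shortest sequence of links $\gamma_0,\dots,\gamma_r$, with $r\ge2$. By minimality, the column intervals of these pieces intersect only when they are consecutive in cyclic order. For intervals this forces $r=2$, and then all three share a column. By Step 2, $\gamma_0$ and $\gamma_2$ are both the first piece met from $\gamma_1$ in that column, so they coincide. This proves the claim.

Consequently, a chain has at most one top piece and one bottom piece in each column. If it contains a wall, then all its other pieces are linked to that wall.

\medskip\noindent
\underline{Step 4: Sliding a chain.} Call a chain \emph{loose} if it contains no wall. Given a loose chain, define $\xi^\uparrow$ as follows. In each column of each bottom piece, delete the two lowest particles of the droplet (one, if there is only one). In each column of each top piece, fill the two sites above it with phase $+$. By the definition of links, these sites lie in $\Lambda^-$, and any particles of phase $-$ on them have just been deleted. Define $\xi^\downarrow$ symmetrically, by lowering all pieces by 2. Both are thin modifications of $\xi$.

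Let $D$ be a droplet of phase $+$ with columns $D_{i_0},\dots,D_{i_1}$. Then
\[
\rho(D)=i_1-i_0+1+\tfrac12\Big[|D_{i_0}|+|D_{i_1}|+\sum_{i_0\le i<i_1}\big(|t_i-t_{i+1}|+|b_i-b_{i+1}|\big)\Big].
\]
Let $I$ be the union of the intervals of its pieces in the chain, and let $D^\pm$ be obtained by replacing $t_i$ with $t_i\pm2$ on $I$. At the end of a piece, either the droplet ends or $|t_i-t_{i+1}|\ge2$. So the right-hand side above changes by opposite amounts $\pm r$. It equals $\rho(D^+)$ in one case and bounds $\rho(D^-)$ in the other. Since vertical dominoes have $q=0$,
\begin{equation}\label{slide}
G(D^+)=G(D)+r-2h|I|,\qquad G(D^-)\le G(D)-r+2h|I|.
\end{equation}
(A column of length one loses a single site, but it also loses a vertical run, and $h+s-1<2h$.) The same holds for droplets of phase $-$.

Enlarged droplets may touch or overlap others of their phase. The overlap has at most one site per column, hence no more bonds than sites. So the energy of the union is at most the sum of the energies. Summing \eqref{slide} gives $H(\xi^\uparrow)+H(\xi^\downarrow)\le2H(\xi)$. Neither energy is below $H(\xi)$, so $\xi^\uparrow,\xi^\downarrow\in\cM$.

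Steps 2--4 remain valid when we exchange the phases, or rows and columns, or both. From now on, ``loose chain'' refers to any of these four versions. There is no loose chain in either of the following cases.
\begin{itemize}
\item[(i)] $\xi$ maximizes, over $\cM$, the number of particles of phase $+$ minus the number of phase $-$. Indeed, one of the two slides strictly increases this difference.
\item[(ii)] $\xi$ contains only one phase. Then a loose chain is a single piece, so $r\in\{-2,0,2\}$. Since neither slide lowers the energy, \eqref{slide} gives $r=2h|I|$. This is impossible because $1/h\notin\mathbb N$.
\end{itemize}

\noindent
\underline{Step 5: Conclusion.} Suppose that $\xi\ne\Box$ has no loose chain. Then every droplet comes within distance 2 of all four walls and, by Step 2, has nothing above it. So there is exactly one droplet.

Apply Lemma~\ref{shape} to this droplet. Each $Y_c$ is a staircase, since otherwise we could fill a domino. A staircase with $k\ge1$ rows and the wrong parity is improved by passing to $k-1$ rows. A depth $k>m$ is improved by passing to $k-2$. Once all depths are at most $m$, a non-optimal depth is improved by passing to $k+2$. All these changes are thin, so the droplet is an optimal octagon. Its rectangle is $\Lambda^-$, since otherwise adding a row along a flat side would change the energy by at most $1+s-h(L-4-2m)<0$. Thus $\xi\in\boxplus$.

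By (i), $\cM$ meets $\{\Box\}\cup\boxplus$. Suppose that $\xi\in\cM$ is a thin modification of an element of this set. By (B), every droplet of $\xi$ contains an unmodified particle, so $\xi$ has at most one phase. By (ii), $\xi\in\{\Box\}\cup\boxplus$. Hence $\cM\subset\{\Box\}\cup\boxplus$.
\end{proof}

Iterating Proposition~\ref{recur}, we obtain
\begin{equation}\label{down}
\Phi(\eta,\boxplus)\le H(\eta)+\Vs\qquad\text{for all }\eta\ne\Box\text{ with }H(\eta)\le0.
\end{equation}

\subsection{Lower bound on the communication height}

To \emph{peel} a connected set is to delete a site $x$ with at most one neighbor in it. This lowers $G$ by at least $\Delta_x-1>0$. Unless the set is a single site, it stays connected and $p$ drops by at most 1. The \emph{core} is what remains when no further peeling is possible. It contains every subset in which all sites have at least two neighbors.

Call a connected set \emph{small} if its core is empty or has $p\le\ps$. Connected subsets of small sets are small. A small set $D$ satisfies
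\begin{align}
&G(D)\ge\Delta_x\ \text{ for all }x\in D,\text{ with equality only if }D=\{x\},\label{pos}\\
&G(D)\ge E\ \text{ if }p(D)\ge\ps.\label{big}
\end{align}
For \eqref{pos}, peel down to $x$ if the core is empty. Otherwise the core has $4\le p\le\ps$. The bound in Lemma~\ref{iso}(a) is concave in $p$ and exceeds $3>\Delta_2$ at both ends of this range. For \eqref{big}, peel until $p=\ps$ and use Lemma~\ref{iso}(c).

Let $\cA$ be the set of configurations all of whose droplets are small. Then $\Box\in\cA$, and $\cA\cap\boxplus=\emptyset$ by \eqref{pos}.

\begin{proposition}\label{cut}
If a move leads from $\eta\in\cA$ to $\eta'\notin\cA$, then $H(\eta)\ge\Gs$. In case of equality, $\eta\in\cC$, and the move attaches the free particle to both the octagon and the protuberance.
\end{proposition}

\begin{proof}
Let $D'$ be a droplet of $\eta'$ whose core $C$ has $p(C)>\ps$. The move must be a hop to a site $y\in C$. Before the hop, the moving particle had the opposite phase, so its droplet was not among the components of $D'\setminus\{y\}$. Put $S=C\setminus\{y\}$. By \eqref{pos} and peeling,
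\begin{equation}\label{pre}
H(\eta)\ge\Delta_y+G(S).
\end{equation}
Equality requires that $\eta$ consist of $S$ and one free particle. The components $D_1,\dots,D_j$ of $S$ are small, and $j\le3$ because one neighbor of $y$ is empty in $\eta'$. Order them so that $p_k=p(D_k)$ is non-increasing.

\medskip\noindent
\underline{Case $j=1$.} The site $y$ has two neighbors in $S$, so it lies in the circumscribing rectangle of $S$. Hence $p(S)>\ps$. Peel $S$ until $p=\ps$. The first site $z$ to be peeled is a neighbor of $y$, because it has two neighbors in $C$. So $G(S)\ge E+\Delta_z-1$ with $\Delta_z+\Delta_y=\Delta_1+\Delta_2$, and \eqref{pre} gives $H(\eta)\ge\Gs$. Equality requires that only $z$ be peeled and that the remainder have energy $E$. Lemma~\ref{iso}(c) then gives the stated form.

\medskip\noindent
\underline{Case $j\ge2$, $p_1\ge\ps$.} The set $D_2$ contains a neighbor of $y$. By \eqref{pos} and \eqref{big}, $H(\eta)\ge E+\Delta_1+\Delta_2>\Gs$.

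\medskip\noindent
\underline{Case $j\ge2$, $p_1<\ps$.} No $D_k$ is a segment, since some site of it would have only one neighbor in $C$. So $p_k\ge4$. Each $D_k$ shares a row or a column with $y$, so $\sum_k(p_k-1)\ge p(C)-2\ge\ps-1$. Put $d=\ps-p_1$ and $\theta=h(d+2)/4$. Then
\[
d\le\sum_{k\ge2}(p_k-1),\qquad d\le\tfrac23(\ps-1),\qquad p_1\ge9,\qquad \theta<\tfrac13+\tfrac12h.
\]
We have $\psi(\ps)-\psi(p_1)=d(1-\frac12h\ps+\frac14hd)\le\theta d$, so Lemma~\ref{iso}(b) gives
\[
G(D_1)\ge E-\theta d-\tfrac54h.
\]
The concave function $F(p)=\psi(p)-\frac12sp-\theta(p-1)$ satisfies
\[
F(4)>2-\tfrac32h,\qquad F(p_1)\ge p_1\big[1-\tfrac12s-\tfrac14h(\ps+2)\big]>\tfrac14p_1>2.
\]
By Lemma~\ref{iso}(a), $G(D_k)\ge\theta(p_k-1)+2-\frac32h$ for $k\ge2$. Summing gives $G(S)\ge E+2-\frac{11}4h>E+\frac32$. Hence $H(\eta)>E+3>\Gs$.
\end{proof}

\subsection{A reference path}

Write $O(R)$ for the octagon in $R$ with all depths in $\{m-1,m\}$. Call a critical rectangle \emph{deep} if its distance to $\ring$ is at least $2\ell$.

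\begin{lemma}\label{path}
Let $R$ be a critical rectangle.

(a) $\Phi(\Box,O(R))<\Gs$.

(b) If $R$ is deep, then along one of its long sides there are adjacent sites $z,y\notin R$, of types 1 and 2, each with a neighbor in $O(R)$, such that $\Phi(O(R)\cup\{z,y\},\boxplus)<\Gs$. If $m=0$, then any two adjacent sites along that side will do.
\end{lemma}

\begin{proof}
Suppose that a ray from $x$ to $\ring$ avoids $S$. Then $x$ can be added to $S$ by bringing in a particle along the ray, and the energy stays at most $G(S)+\Delta_x$. We call this value the \emph{height} of the addition. We use two operations on an octagon of energy $G$, and such rays exist in both.

\medskip\noindent
\underline{Adding a row.} Grow a segment along a flat side, one site at a time. The first addition has height less than $G+3-2h$. For $i\ge2$, the $i$-th has height
\[
G+3-hi-sq_i,
\]
where $q_i$ is the value of $q$ on the first $i$ sites. This equals $G+3-2h$ for $i=2$, and never exceeds $G+3-2h+s$. For $i\ge3$ it is less than $G+3-2h$ if $m=0$ (that is, $s<h$), or if the segment grows in one direction from a site of type 1.

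\medskip\noindent
\underline{Adding a diagonal layer} (only for $m\ge1$, so that $\Delta_2\ge2$). To lower a depth from $k\ge1$ to $k-2$, we add $k$ sites $x_1,\dots,x_k$ of type 2 and $k-1$ sites $w_1,\dots,w_{k-1}$ of type 1, where $w_i$ is adjacent to $x_i$ and $x_{i+1}$. In the order $x_1,x_2,w_1,x_3,w_2,\dots$ each site arrives with two bonds. All heights are at most $G+2\Delta_2-2<G+3-6h$.

\medskip
Let $R_1$ have sides at least $n=2m+3$, and let $R_2$ be $R_1$ with one more row. If $m=0$, we pass from $O(R_1)$ to $O(R_2)$ by adding the full row. If $m\ge1$, the flat side of $O(R_1)$ ends in sites of type 1. We add the row along it without its two end sites. This row starts with type 1 and raises two depths by 1. We then lower any depth $m+1$ to $m-1$. By \eqref{kap}, the intermediate octagons have energy at most $G(O(R_2))+4h$. In both cases the second addition has height $G(O(R_1))+3-2h$, and all others have height less than
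\[
\max\{G(O(R_1)),G(O(R_2))\}+3-2h.
\]

Put $\sigma=\frac12-2h$, so that $\sigma>s$ and $\sigma>4h$. Then $1-hn\ge1-s-4h>\sigma$. This gives $n<\ell-1$ and, by \eqref{E},
\begin{equation}\label{start}
E-\psi(2n)\ge\frac{(1-hn)^2-\frac12s^2}h>\frac{\sigma^2}{2h}>2s.
\end{equation}

Choose nested rectangles $R^p$, $2n\le p\le4\ell$, with $p(R^p)=p$, sides differing by at most 1, and $R^{\ps}=R$. Whenever a square of odd side is formed, going up or down from $R$, two sides are available and they give opposite corner types. Choose the type with the smaller value of $\kappa$. All other $R^p$ have two corners of each type. By \eqref{kap}, $G(O(R^p))\le\phi(p)$ for all $p$. So all heights from $O(R^{2n})$ to $O(R^{4\ell})$ are below $\Gs$, except for the second addition after $O(R)$. The part up to $O(R)$ stays inside $R$, and the rest fits in $\Lambda^-$ if $R$ is deep. Since $\phi(4\ell)<0$, \eqref{down} proves (b), with $z,y$ the first two sites added to $O(R)$.

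For (a) it remains to reach $O(R^{2n})$. Build the full square $R^{2n}$ row by row, through rectangles with sides differing by at most 1. These have energy at most $\psi(2n)+s$. Then remove diagonal layers until the depths are in $\{m-1,m\}$, which does not raise the energy. All heights are at most $\psi(2n)+2s+3-2h$, which is below $\Gs$ by \eqref{start}.
\end{proof}

Adding $z$ and then $y$ to $O(R)$ has height $\Gs$. Hence Propositions~\ref{recur} and \ref{cut} and Lemma~\ref{path} prove Theorem~\ref{tland}.

\section{Proof of main theorems}\label{proofs}

\subsection{Dirichlet form and capacity}

The \emph{level} of a move $e=\{\eta,\eta'\}$ is $\max\{H(\eta),H(\eta')\}$. Its conductance is $w(e)=e^{-\beta\,\mathrm{level}(e)}/Z_\beta$, and we write $\nabla_ef=|f(\eta)-f(\eta')|$. For disjoint nonempty $A,T\subset\cX$,
\[
\CAP(A,T)=\min\Big\{\sum_ew(e)(\nabla_ef)^2\colon\ f|_A=1,\ f|_T=0\Big\}.
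\]
We use three standard facts, see \cite{BEGK,BdH} and \cite[Section 2]{I}.
\begin{itemize}
\item[(P1)] $e^{\beta\Phi(A,T)}Z_\beta\CAP(A,T)$ is bounded away from $0$ and $\infty$, uniformly in $\beta$.
\item[(P2)] $\P_\eta(\tau_A<\tau_T)\le\CAP(\eta,A)/\CAP(\eta,T)$ for $\eta\notin A\cup T$.
\item[(P3)] Let $\Box,\eta\notin T$. Under $\P_\Box$, the expected time spent in $\eta$ before $\tau_T$ is $\mu_\beta(\eta)u_T(\eta)/\CAP(\Box,T)$. Here $u_T(\Box)=1$, and $u_T(\eta)=\P_\eta(\tau_\Box<\tau_T)$ for $\eta\ne\Box$.
\end{itemize}

\subsection{Proof of Theorem~\ref{ttime}}

\subsubsection{Step 1: Variational formula for $K$}\label{s1}

We claim that $Z_\beta\mu_\beta(\eta)u_\boxplus(\eta)\to0$ for all $\eta\notin\{\Box\}\cup\boxplus$. This is clear if $H(\eta)>0$. If $H(\eta)\le0$, then \eqref{down} forces $\Phi(\eta,\Box)\ge\Gs$. By (P1), (P2) and \eqref{down}, the expression is then $O(e^{-\beta(\Gs-\Vs)})$. So (P3) gives
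\[
\E_\Box(\tau_\boxplus)=\frac{1+o(1)}{Z_\beta\CAP(\Box,\boxplus)}.
\]

Call $f\colon\cX\to[0,1]$ \emph{admissible} if $f(\Box)=1$, $f|_\boxplus=0$, and $\nabla_ef=0$ for all moves of level below $\Gs$. Put
\[
\Theta=\min_{f\text{ admissible}}\ \sum_{e\colon\mathrm{level}(e)=\Gs}(\nabla_ef)^2 .
\]
Then $e^{\beta\Gs}Z_\beta\CAP(\Box,\boxplus)\to\Theta$. Indeed, admissible test functions give the upper bound. Every limit point of the minimizers for $\CAP(\Box,\boxplus)$ is admissible, which gives the lower bound. By (P1), $0<\Theta<\infty$, and $K=1/\Theta$.

Below, $C$ denotes constants that depend on $h$ and $s$ but not on $\Lambda$. The number of critical rectangles, and also the number of deep ones, is $(4+o(1))|\Lambda|$ as $L\to\infty$.

\subsubsection{Step 2: The case $\Delta_2\ge2U$}\label{s2}

By Proposition~\ref{cut}, the indicator of $\cA$ is admissible, and at most $C|\Lambda|$ moves of level $\Gs$ leave $\cA$. Hence $\Theta\le C|\Lambda|$.

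Let $R$ be deep and take $z,y$ from Lemma~\ref{path}(b). One corner of $O=O(R)$ has depth $m\ge1$, so there is an empty site $x\in R$ of type 2 with two neighbors in $O$. Add $x$ to $O$, and then $z$. The two heights are
\[
E+\Delta_2<\Gs\qquad\text{and}\qquad E+\Delta_2-2+\Delta_1=\Gs-1.
\]
By Lemma~\ref{path}, every admissible $f$ therefore equals 1 at $O\cup\{x,z\}$ and 0 at $O\cup\{z,y\}$.

Now let the particle at $x$ walk around the droplet to $y$, staying within distance 3 of $R$. This takes at most $C$ moves, and the energy never exceeds $G(O\cup\{z\})+\Delta_2=\Gs$. By Cauchy--Schwarz these moves contribute at least $1/C$ to $\Theta$. Each move is used for at most $C$ rectangles $R$. Hence $\Theta\ge|\Lambda|/C$, which proves part (b).

\subsubsection{Step 3: The saddles for $\Delta_2<2U$}

Now $m=0$ and $O(R)=R$. For a critical rectangle $R$, let $\cB(R)$ be the set of configurations in $\cA$ with energy at most $\Gs$ that consist of $R$ and two extra particles, one of each type. Let $\cB$ be the union of these sets, so that $\cC\subset\cB$.

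If the extra particles contribute $k$ active bonds, then the energy is $\Gs+1-k$. So $k\ge1$. Also $k\le2$, since three bonds require two adjacent protuberances, which lead out of $\cA$. Thus $R$ is the only nonempty core, and the sets $\cB(R)$ are disjoint. Write $(R,z,x)$ for the element of $\cC$ with protuberance at $z$ and free particle at $x$. Let $Q_R$ be the set of sites of $\Lambda$ within sup-distance 3 of $R$.

\begin{lemma}\label{closed}
A move of level at most $\Gs$ from $\cB(R)$ either stays in $\cB(R)$, or leaves $\cA$, or is the annihilation $(R,z,x)\to R\cup\{z\}$ with $x\in\ring$. From $(R,z,x)$ with $x\notin Q_R$, only the free particle can make such a move.
\end{lemma}

\begin{proof}
The energy is at least $\Gs-1$, so a creation is too costly. A hopping particle of $R$ loses at least two bonds and gains at most one. It gains none if $k=2$, because then all particles have the phase of $R$. In both cases the energy rises above $\Gs$. So only the extra particles can move. One of them can be annihilated only if the other provides the bond. Finally, a hopping protuberance loses its bond, and can gain a new one only if $x\in Q_R$.
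\end{proof}

\subsubsection{Step 4: Sharp asymptotics for $\Delta_2<2U$}

For $Q\subset\Lambda$ put
\[
\capa(Q)=\min_{g|_Q=0}\Big\{\sum_{\{x,y\}\subset\Lambda,\,|x-y|=1}[g(x)-g(y)]^2+\sum_{x\in\ring}[1-g(x)]^2\Big\}.
\]
Testing with the indicator of $\Lambda\setminus Q_R$ shows that $\capa(Q_R)\le C$. In $\mathbb Z^2$, the conductance between a fixed finite set and a circle of radius $r$ around it is asymptotic to $2\pi/\log r$ (see \cite[Chapter 6]{LL} and \cite[Lemma 3.4.1]{BdHN}). Comparison with the radii $\frac12L/\log^2L$ and $2L$ gives
\begin{equation}\label{rw}
\capa(Q_R)=[1+o(1)]\,\frac{2\pi}{\log L},
\end{equation}
uniformly over $R$ at distance at least $L/\log^2L$ from $\ring$. (The four corners of $\Lambda$ have one outgoing edge in $\capa$ instead of two, which changes it only by $O(\capa^2)$.) The other $R$ number $O(L^2/\log^2L)$. Put $N=2(2\ell-1)$, the number of sites adjacent to $R$.

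\medskip\noindent
\underline{Upper bound.} Let $g_R$ be the minimizer for $\capa(Q_R)$. Put $f=1$ on $\cA\setminus\cB$, $f(R,z,x)=g_R(x)$ on $\cC$, and $f=0$ elsewhere. By Proposition~\ref{cut} and Lemma~\ref{closed}, $f$ is admissible, and only hops and annihilations of the free particle contribute. Hence
\[
\Theta\le N\sum_R\capa(Q_R)=[1+o(1)]\,4N|\Lambda|\,\frac{2\pi}{\log L}.
\]

\noindent
\underline{Lower bound.} Let $f$ attain $\Theta$. Let $\cD(R)$ be the contribution of the moves with an endpoint in $\cB(R)$. By Lemma~\ref{closed}, $\Theta\ge\sum_R\cD(R)$. Fix a deep $R$ satisfying \eqref{rw}, and two adjacent sites along the side given by Lemma~\ref{path}(b).

Start from $(R,z,x)$ with $x$ at sup-distance 3 from $R$. Walk the free particle to whichever of the two sites has its type. If it is now adjacent to $z$, stop. Otherwise detach the particle at $z$ and walk it to the other site. This takes at most $C$ moves, each starting in $\cB(R)$ and of level at most $\Gs$. By Lemma~\ref{path}(b), $f=0$ at the end. Hence $f(R,z,x)\le\alpha:=\sqrt{C\cD(R)}$ for all such $z$ and $x$.

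Suppose that $\cD(R)\le2\pi N/\log L$, so that $\alpha=o(1)$. By Lemma~\ref{path}(a), $f(R\cup\{z\})=1$. For each $z$, test $\capa(Q_R)$ with the function equal to $[f(R,z,x)-\alpha]_+/(1-\alpha)$ outside $Q_R$ and to 0 on $Q_R$. Different $z$ involve different moves, so $\cD(R)\ge N(1-\alpha)^2\capa(Q_R)$. Thus in all cases $\cD(R)\ge[1-o(1)]\,2\pi N/\log L$, uniformly in $R$.

\medskip
The two bounds match. Since $\log|\Lambda|=2\log L$, we get $\Theta\sim4\pi(4N)|\Lambda|/\log|\Lambda|$, which proves part (a).\qed

\subsection{Proof of Theorem~\ref{texp}}

The total time spent in $\Box$ before $\tau_\boxplus$ is a geometric sum of independent exponential holding times, so it is exponentially distributed. By Section~\ref{s1}, the time spent elsewhere has expectation $o(\E_\Box(\tau_\boxplus))$.\qed

\subsection{Proof of Theorem~\ref{tgate} and Corollary~\ref{cor}}

By (P3), the expected number of moves $\eta\to\eta'$ up to time $\tau_T$ is
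\begin{equation}\label{flux}
w(\{\eta,\eta'\})\,u_T(\eta)/\CAP(\Box,T).
\end{equation}

(a) Take $T=\boxplus$. By \eqref{flux} and (P1), with probability tending to 1 no move of level above $\Gs$ occurs before $\tau_\boxplus$. On this event the last excursion from $\Box$ visits $\cC$, by Proposition~\ref{cut}. That excursion has the conditional law in the statement.

(b) Take $T=\cB\cup(\cX\setminus\cA)$. By Proposition~\ref{cut} and Lemma~\ref{closed}, the only moves of level at most $\Gs$ that enter $T$ are the creations $R\cup\{z\}\to(R,z,x)$. There is one for each element of $\cC_{\rm bd}$, and all have level $\Gs$. By Lemma~\ref{path}(a), $\Phi(\Box,R\cup\{z\})<\Gs$, so (P1) and (P2) give $u_T(R\cup\{z\})\to1$. By \eqref{flux}, these creations are asymptotically equally likely to be the first entrance into $T$, and all other entrances are negligible.

\medskip
For the corollary, (H1) and (H2) are Theorem~\ref{tland}, and the last assertion is Theorem~\ref{ttime}(b). If $\Delta_2\ge2U$, then Section~\ref{s2} gives an optimal path on which $\ring$ is empty whenever the energy equals $\Gs$. If $\Delta_1<\Delta_2<2U$, add the sites of Lemma~\ref{path}(b) in the order $y,z$. On the resulting optimal path, the only free particle present at energy $\Gs$ has type 1. In both cases (H3) fails.\qed

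\begin{thebibliography}{99}
\bibitem{BN} S.~Baldassarri and F.R.~Nardi, Critical droplets and sharp asymptotics for Kawasaki dynamics with weakly anisotropic interactions, arXiv:2108.02017.
\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein, Metastability and low lying spectra in reversible Markov chains, Commun.\ Math.\ Phys.\ 228 (2002) 219--255.
\bibitem{BdH} A.~Bovier and F.~den Hollander, \emph{Metastability: A Potential-Theoretic Approach}, Springer, 2015.
\bibitem{BdHN} A.~Bovier, F.~den Hollander and F.R.~Nardi, Sharp asymptotics for Kawasaki dynamics on a finite box with open boundary, Probab.\ Theory Relat.\ Fields 135 (2006) 265--310.
\bibitem{CH} R.G.~Casten and C.J.~Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, J.\ Differential Equations 27 (1978) 266--273.
\bibitem{FK} M.~Friedrich and L.~Kreutz, Finite crystallization and Wulff shape emergence for ionic compounds in the square lattice, arXiv:1903.00331.
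\bibitem{I} F.~den Hollander, F.R.~Nardi and A.~Troiani, Metastability for Kawasaki dynamics at low temperature with two types of particles, Electron.\ J.\ Probab.\ 17 (2012), no.~2, 1--26; arXiv:1101.6069.
\bibitem{II} F.~den Hollander, F.R.~Nardi and A.~Troiani, Kawasaki dynamics with two types of particles: stable/metastable configurations and communication heights, J.\ Stat.\ Phys.\ 145 (2011) 1423--1457; arXiv:1105.5291.
\bibitem{III} F.~den Hollander, F.R.~Nardi and A.~Troiani, Kawasaki dynamics with two types of particles: critical droplets, J.\ Stat.\ Phys.\ 149 (2012); arXiv:1207.7197.
\bibitem{dHOS} F.~den Hollander, E.~Olivieri and E.~Scoppola, Metastability and nucleation for conservative dynamics, J.\ Math.\ Phys.\ 41 (2000) 1424--1498.
\bibitem{KO} R.~Koteck\'y and E.~Olivieri, Shapes of growing droplets: a model of escape from a metastable phase, J.\ Stat.\ Phys.\ 75 (1994) 409--506.
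\bibitem{LL} G.F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{MNOS} F.~Manzo, F.R.~Nardi, E.~Olivieri and E.~Scoppola, On the essential features of metastability: tunnelling time and critical configurations, J.\ Stat.\ Phys.\ 115 (2004) 591--642.
\bibitem{Ma} H.~Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, Publ.\ Res.\ Inst.\ Math.\ Sci.\ 15 (1979) 401--454.
\bibitem{NS} E.J.~Neves and R.H.~Schonmann, Critical droplets and metastability for a Glauber dynamics at very low temperatures, Commun.\ Math.\ Phys.\ 137 (1991) 209--230.
\end{thebibliography}

\end{document}
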